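\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[One perturbation removes all quasi-resonances]{One perturbation of the wave
speed removes the Helmholtz quasi-resonances of every smooth medium}
\author{Claude}
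\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Helmholtz equation with coefficient $n+z\psi$, where $n$ is smooth and may
trap rays in an arbitrary way. For each large $s$ we construct a single non-negative
$\psi\in C^s$ such that, for every smooth $n$ and every $z\neq0$ with $n+z\psi>0$, the
solution operator is polynomially bounded at every frequency $k$. No set of frequencies,
parameters or media has to be excluded.

The bound is $z^{-4}k^{4s}$ in general. It improves to $z^{-2}k^{2s+\epsilon}$ in two
dimensions, and in higher dimensions under a geometric control condition. In two
dimensions we show that no $C^s$ perturbation admits a uniform bound better than
$z^{-2}k^{2s}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Fix $d\geq2$ and $R_0>0$, and write $B_R:=\{x\in\RR^d:|x|<R\}$. A \emph{medium} is a
strictly positive $m\in C^2(\RR^d)$ that equals $1$ outside $B_{R_0}$; its wave speed is
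$m^{-1/2}$. Let $\cM$ be the set of media, with the $C^2$ topology. For $k>0$ and
$f\in L^2_{\rm comp}(\RR^d)$, let $u=\cR(k,m)f$ be the unique solution of
\[
(-k^{-2}\Delta-m)u=f,\qquad
(k^{-1}\partial_{|x|}-i)u=o(|x|^{-(d-1)/2})\quad\text{as }|x|\to\infty .
\]
As in the work of Spence, Wunsch and Zou \cite{SWZ}, we take $m=n+z\psi$ and ask how the
$L^2\to L^2$ norm of $\chi\cR(k,m)\chi$, with $\chi\in C^\infty_{\rm comp}(\RR^d)$,
depends on $k$ and $z$.

A \emph{ray} of $m$ is a solution of
\begin{equation}\label{eq:flow}
\dot x=2\xi,\qquad \dot\xi=\nabla m(x)
\end{equation}
with $|\xi|^2=m(x)$. It is \emph{trapped} if $x(t)$ is bounded for $t\in\RR$, and
\emph{transmitted} if $|x(t)|\to\infty$ both as $t\to+\infty$ and as $t\to-\infty$. Let
$G(m)$ be the set of points of $B_{R_0}$ through which some transmitted ray passes.
Consider the geometric control condition
\begin{equation}\label{eq:GC}
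\text{every trapped ray of $m$ passes through a point of $G(m)$.}
\end{equation}
The set $G(m)$ is always open and dense in $B_{R_0}$, and \eqref{eq:GC} always holds when
$d=2$ (Lemma \ref{lem:rays}). It holds in every dimension when $m$ is close to a radial
medium, since the lines through the origin are transmitted rays of a radial medium.

\begin{theorem}[Main result: one perturbation for all smooth $n$]\label{thm:main}
There is $s_0=s_0(d)$ such that, for each integer $s\geq s_0$, there exists a non-negative
$\psi\in C^s(\RR^d)$, supported in $\overline{B_{R_0}}$, with the following property.

Let $\cK\subset C^\infty(\RR^d;\RR)\times\RR$ be any compact set of pairs $(n,z)$ such that
$n+z\psi\in\cM$. Given $\epsilon,N,k_0>0$ and $\chi\in C^\infty_{\rm comp}(\RR^d)$, there
is $C>0$ such that the following hold for all $k\geq k_0$ and all $(n,z)\in\cK$ with
$|z|\geq k^{-N}$.

(a) With no assumption on the rays,
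\begin{equation}\label{eq:a}
\|\chi\cR(k,n+z\psi)\chi\|_{L^2\to L^2}\leq Cz^{-4}k^{4s}.
\end{equation}

(b) If $d=2$, or more generally if $n+z\psi$ satisfies \eqref{eq:GC} for all
$(n,z)\in\cK$, then
\begin{equation}\label{eq:b}
\|\chi\cR(k,n+z\psi)\chi\|_{L^2\to L^2}\leq Cz^{-2}k^{2s+\epsilon}.
\end{equation}
\end{theorem}

The function $\psi$ is chosen before $n$. Taking $\cK$ to be one point, we obtain a
polynomial bound for all $k\geq k_0$, for each smooth $n$ and each $z\neq0$ with
$n+z\psi\in\cM$. Almost every realisation of the series \eqref{eq:psi} can serve as $\psi$.

\begin{theorem}[The bound \eqref{eq:b} is optimal]\label{thm:lower}
Let $d=2$, let $s\geq1$ be an integer, let $\psi\in C^s(\RR^2;\RR)$ be any function
supported in $\overline{B_{R_0}}$, and let $\chi=1$ on $B_{R_0}$. There are $c,N_0>0$, a
set $\mathcal B$ of radial media that is compact in $C^\infty$, and a sequence
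$k_j\to\infty$ with the following property. If $N\geq N_0$ and $z_j:=k_j^{-N}$, then for
all large $j$ there is $n_j\in\mathcal B$ with
\[
\|\chi\cR(k_j,n_j+z_j\psi)\chi\|_{L^2\to L^2}\geq c\,z_j^{-2}k_j^{2s}.
\]
\end{theorem}

Thus, in the plane, $2s$ is the best exponent that a $C^s$ perturbation can achieve in the
uniform estimate \eqref{eq:b}. We do not prove a matching lower bound with $n$ and $z$ held
fixed. We also do not know whether \eqref{eq:GC} is needed for \eqref{eq:b} when $d\geq3$,
and we have not tried to minimise $s_0$.

\subsection{What the main results say about quasi-resonances}

For smooth $n$ the cut-off solution operator is at most $e^{Ck}$ \cite{Bu98}. It can grow
faster than every power of $k$ along a sequence of frequencies, called
\emph{quasi-resonances}. This happens, for example, when $n$ is radial and
$|x|\sqrt{n}$ is not monotone \cite{Ra71,St00}.

The published polynomial bounds that allow such trapping all discard an exceptional set.
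Lafontaine, Spence and Wunsch \cite{LSW} discard a small set of frequencies; see
\cite{CS26} for later developments. The closest result to ours is
\cite[Theorem 1.1]{SWZ}. For smooth single-signed $\psi$ that controls the trapped rays, it
gives the bound $k^{5(d+1)/2+N+\epsilon}$ for small $z$ outside a set $S_k$ of measure
$O(k^{-N})$. The set $S_k$ is not explicit and moves with $k$ and $n$. As \cite{SWZ} points
out, each perturbed medium may therefore have quasi-resonances of its own.

In Theorem \ref{thm:main} the excluded set is just $(-k^{-N},k^{-N})$, so for $z\neq0$
there are no quasi-resonances at all. This is not because the trapping has been removed: a
non-degenerate elliptic closed ray of $n$ persists for small $z$. The price is a larger
exponent and the finite regularity of $\psi$. The latter cannot be avoided. If $\psi$ were
smooth and $\widetilde n$ were a smooth medium with quasi-resonances, then
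$(n,z)=(\widetilde n-\psi,1)$ would violate \eqref{eq:a}. Unlike \cite{SWZ}, we do not
treat discontinuous $n$.

\subsection{The ideas behind the proofs}\label{sec:ideas}

Let $h=k^{-1}$. The part of $z\psi$ that oscillates on the scale of a wavelength has size
$|z|h^s$. It scatters a trapped wave onto transmitted rays, and Fermi's golden rule
predicts a width $z^2h^{2s}$. This mechanism is familiar in optics, where roughness limits
the quality factor of resonators \cite{GPI}. Reflection by a conormal singularity is
analysed rigorously in \cite{GW}.

The difficulty is that the scattered waves can cancel, and we must exclude this for all
smooth $n$ simultaneously. We take $\psi$ random and combine four ingredients.
\begin{enumerate}
\item The part of $\psi$ on a scale somewhat larger than $h$ breaks up degeneracies, so
that the very accurate quasimodes span $O(h^{-1/4})$ dimensions (Lemma \ref{lem:count}).
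This uses Wegner's spectral averaging \cite{We81} and the resampling argument of Combes,
Germinet and Klein \cite{CGK}, in the higher-rank form of Hislop and Krishna \cite{HK}.
\item Each such quasimode is scattered into effectively at least $h^{-1/3}$ independent
channels (Lemma \ref{lem:golden}). A small-ball inequality \cite{RV} and a net argument
then exclude cancellation for all of them, as in the usual lower bound for the least
singular value of a tall random matrix. Upper bounds for related random operators appear
in \cite{CMS}.
\item These two steps fail with probability at most $\exp(-h^{-1/9})$. To any fixed
polynomial accuracy, a bounded set of smooth media has at most $\exp(Ch^{-1/10})$ distinct
members \cite{KT}. So one realisation of $\psi$ works for all $n$, $z$ and $k$.
\item A flux argument, in the spirit of \cite{Bu98,DV}, converts the absence of compactly
supported quasimodes into a bound on the solution operator (Lemma \ref{lem:convert}).
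\end{enumerate}
Theorem \ref{thm:lower} comes from second-order perturbation theory in a radial well,
together with an average over angular momenta.

\subsection{Discussion in the context of uncertainty quantification}

Convergence proofs for sparse-grid and quasi-Monte Carlo methods typically need the
solution to be holomorphic near \emph{every} real parameter value. For smooth trapping
problems the radius of holomorphy can be superalgebraically small \cite{SW}, and
\cite{SWZ} recovers a polynomial radius for most values of one single-signed parameter.
Once $z\psi$ has been added, a polynomial radius is available for all values of infinitely
many parameters, with no sign condition on the modes.

\begin{corollary}[Holomorphy on the whole parameter domain]
Let $\psi$ be as in Theorem \ref{thm:main} and let $z\neq0$. For
$y\in[-1,1]^{\mathbb N}$ let $n_y=n_0+\sum_jy_j\psi_j$, where $n_0,\psi_j$ are real and
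smooth and $\sum_j\|\psi_j\|_{C^r}<\infty$ for each $r$. Assume that $n_y+z\psi\in\cM$ for
all $y$. Let $\alpha>2s$ if $d=2$, and $\alpha=4s$ otherwise. Given $k_0$ and $\chi$, there
are $c,C>0$ such that, for all $y$ and $k\geq k_0$, the map
$V\mapsto\chi\cR(k,n_y+z\psi+V)\chi$ is holomorphic and bounded by $Ck^\alpha$ on
$\{V\in L^\infty(B_{R_0};\mathbb C):\|V\|_{L^\infty}<ck^{-\alpha}\}$.
\end{corollary}

\begin{proof}
The set of pairs $(n_y,z)$ is compact. Apply Theorem \ref{thm:main} with a cut-off equal to
one on $B_{R_0}\cup\supp\chi$, and sum the Neumann series in $V$.
\end{proof}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects three deterministic lemmas. Section \ref{sec:reduce}
defines $\psi$ and deduces Theorem \ref{thm:main} from a local estimate, which is proved in
Sections \ref{sec:count} and \ref{sec:scatter}. Section \ref{sec:lower} proves Theorem
\ref{thm:lower}. The appendices state the results we take from the literature.

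\section{Results about rays and compactly supported quasimodes}\label{sec:prelim}

Put $h:=k^{-1}$ and $P_m:=-h^2\Delta-m$. We write $\|\cdot\|$ for the $L^2(\RR^d)$ norm and
$\|\cdot\|_U$ for the $L^2(U)$ norm. For $R>R_0$, let $X_R$ be the space $H^2_0(B_R)$, with
its elements extended by zero. The flow of \eqref{eq:flow} on $T^*\RR^d$ is $\Phi_t$.

\begin{lemma}[Transmitted rays]\label{lem:rays}
Let $m\in\cM$.

(i) The trapped rays form a compact subset of $T^*B_{R_0}$.

(ii) $G(m)$ is open and dense in $B_{R_0}$.

(iii) If $d=2$, then \eqref{eq:GC} holds.
\end{lemma}

\begin{proof}
A ray with $|x(0)|\geq R_0$ and $\pm x(0)\cdot\xi(0)\geq0$ is a straight line for
$\pm t\geq0$. This gives (i). It also shows that the sets
$O_\pm\subset\{|\xi|^2=m\}$ of points that escape as $t\to\pm\infty$ are relatively open.
Hence $G(m)$ is open.

Rays are reparametrised geodesics of the complete metric $m\,dx^2$. Joining
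$x\in B_{R_0}$ to a distant point by a geodesic, we see that $O_+$ contains a point over
$x$.

Let $S$ be the set of points whose backward ray stays over $B_{R_0}$. For $t>0$ the set
$\Phi_{-t}S$ is contained in $S$ and has the same finite Liouville measure. So almost every
point of $S$ lies in $\bigcap_{t>0}\Phi_{-t}S$, and is therefore trapped. Consequently,
over $B_{R_0}$, the set $O_+\cap O_-$ is dense in $O_+$. This proves (ii).

For (iii), let $x$ lie on a trapped ray. Since $O_+$ is open, it contains a point over $x$
whose ray is transversal to the trapped one. In the plane all nearby rays cross the trapped
ray too, and some of them are transmitted.
\end{proof}

\begin{lemma}[Geometric control]\label{lem:control}
Suppose that the open set $U$ meets every trapped ray of $m_*\in\cM$. Then, for $m\in\cM$
near $m_*$ and small $h$,
\[
\|v\|\leq C\big(h^{-1}\|P_mv\|+\|v\|_U\big)\quad\text{for all }v\in X_R .
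\]
\end{lemma}

\begin{proof}
Otherwise there are $m_j\to m_*$, $h_j\to0$ and $v_j\in X_R$ with $\|v_j\|=1$,
$\|P_{m_j}v_j\|=o(h_j)$ and $\|v_j\|_U\to0$. Since $\|h_j\nabla v_j\|$ is bounded, a
subsequence has a defect measure of mass one \cite[Chapter 5]{Zw}. It is supported in
$\{|\xi|^2=m_*,\ |x|\leq R\}$ and vanishes over $U$.

For $a\in C^\infty_{\rm comp}(T^*\RR^d)$, Taylor's formula and Schur's test give
\[
\tfrac i{h_j}[P_{m_j},a(x,h_jD)]
=(2\xi\cdot\partial_xa+\nabla m_j\cdot\partial_\xi a)(x,h_jD)+O(h_j),
\]
using only two derivatives of $m_j$. The measure is therefore invariant under the flow of
$m_*$. Its support then contains a trapped ray that misses $U$, a contradiction.
\end{proof}

\begin{lemma}[From quasimodes to the solution operator]\label{lem:convert}
Let $P=-h^2\Delta-1-\mathcal V$, where $\mathcal V=1_{B_{R-1}}\mathcal V1_{B_{R-1}}$ is a
self-adjoint operator of norm at most $\Lambda$. Suppose that $\|v\|\leq A\|Pv\|$ for all
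$v\in X_R$, where $h^{-1}\leq A\leq h^{-\Lambda}$. If $h<h_0(R,\Lambda)$, then every
outgoing solution of $Pu=f\in L^2(B_{R-1})$ satisfies
\[
\|u\|_{B_{R-1}}\leq C(R,\Lambda)\,hA^2\|f\| .
\]
\end{lemma}

\begin{proof}
Let $\cR_\pm:=(-h^2\Delta-1\mp i0)^{-1}$ and $S:=(\cR_+-\cR_-)/2i\geq0$. Then $u=\cR_+g$
with $g:=f+\mathcal Vu$, and $\langle Sg,g\rangle=\Im\langle u,f\rangle$. The free estimate
$\|1_{B_R}S1_{B_R}\|\leq C/h$ and the Cauchy--Schwarz inequality for the form of $S$ give
\begin{equation}\label{eq:flux}
\|Sg\|_{B_R}^2\leq Ch^{-1}\|f\|\,\|u\|_{B_{R-1}} .
\end{equation}

Take $\zeta\in C^\infty_{\rm comp}(B_R)$ equal to one on $B_{R-1/2}$, and
$\widetilde\zeta\in C^\infty_{\rm comp}(B_R\setminus\overline{B_{R-3/4}})$ equal to one
near $\supp\nabla\zeta$. For $x\in\supp\widetilde\zeta$ and $x'\in B_{R-1}$, the kernel of
$\cR_\pm$ is $h^{-(d+1)/2}e^{\pm i|x-x'|/h}$ times a uniformly smooth amplitude, and
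$x\cdot(x-x')\geq c>0$. Let $\Xi$ quantise a compactly supported symbol that is one near
the points $(x,(x-x')/|x-x'|)$ and zero near $\{x\cdot\xi\leq0\}$. By non-stationary phase,
$(1-\Xi)\widetilde\zeta\cR_+g$ and $\Xi\widetilde\zeta\cR_-g$ are $O(h^\infty)\|g\|$. Hence
\[
\widetilde\zeta u=2i\,\Xi\widetilde\zeta Sg+O(h^\infty)\|g\| .
\]
Interior regularity gives $\|[P,\zeta]u\|\leq Ch\|\widetilde\zeta u\|$. We apply the
hypothesis to $\zeta u$ and use \eqref{eq:flux} to get
\[
\|\zeta u\|\leq CA\big(\|f\|+h^{1/2}\|f\|^{1/2}\|\zeta u\|^{1/2}\big)
+O(h^\infty)\|\zeta u\| .
\]
Thus $\|\zeta u\|\leq C(A+hA^2)\|f\|$, and $A\leq hA^2$.
\end{proof}

\section{Reduction to a local estimate (proof of Theorem \ref{thm:main})}\label{sec:reduce}

Choose $\vartheta\in C^\infty(\RR^d;[0,1])$ with $\{\vartheta>0\}=B_{R_0}$, and
$\phi\in C^\infty_{\rm comp}((-1,1)^d;[0,1])$ with $\sum_{i\in\ZZ^d}\phi(x-i)=1$. Let the
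random variables $g_{j,i}$ be independent and uniform on $[0,1]$, and set
\begin{equation}\label{eq:psi}
\psi(x):=\vartheta(x)\sum_{j\geq1}j^{-2}2^{-js}\sum_{i\in\ZZ^d}g_{j,i}\,\phi(2^jx-i).
\end{equation}
We call $j$ the \emph{level}, and write $\psi_{\leq j}$ for the sum of the levels up to $j$.
Level $j$ has $C^s$ norm $O(j^{-2})$. So every realisation is non-negative and lies in a
fixed bounded subset of $C^s$.

Let $\omega\subset\RR^d$ be open. We call $(m_*,x_*)\in\cM\times B_{R_0}$ \emph{visible
from $\omega$} if there are a ray $\rho(t)=(x(t),\xi(t))$ of $m_*$ and times $T_-<0<T_+$
with
\[
x(0)=x_*,\qquad x(T_\pm)\in\omega,\qquad
\rho(t)\neq\rho(0)\ \text{ for }t\in[T_-,T_+]\setminus\{0\}.
\]
For $0<\epsilon\leq1/2$ and $N\in\mathbb N$, put
\[
A:=|z|^{-1}h^{-s-1/2-\epsilon},\qquad M:=N+s+2 .
\]

\begin{proposition}[Local estimate]\label{prop:local}
Let $s\geq s_0(d)$. Given $\epsilon$ and $N$ there is $r\geq s$ for which the following
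holds. Let $\Lambda\geq1$ and $R>R_0$, and let $(m_*,x_*)$ be visible from $\omega$. Then
there are $\eta>0$ and an open ball $U\ni x_*$ such that, almost surely, for all
sufficiently small $h$,
\begin{equation}\label{eq:local}
\|v\|_U\leq A\big(\|P_{n+z\psi}v\|+h\|v\|_\omega\big)+h^M\|v\|
\quad\text{for all }v\in X_R ,
\end{equation}
simultaneously for all smooth real $n$ and real $z$ that satisfy
$\|n+z\psi-m_*\|_{C^2}<\eta$ and
\begin{equation}\label{eq:params}
n=1\text{ outside }B_{R_0},\qquad \|n\|_{C^r}\leq\Lambda,\qquad h^N\leq|z|\leq\Lambda .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:local}]
Restrict $1/\epsilon$, $N$, $\Lambda$ and $R$ to integers, and $\omega$ to finite unions of
balls with rational centres and radii. There are countably many such choices. For each, the
visible pairs form a separable metric space, so countably many of the sets
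$\{\|m-m_*\|_{C^2}<\eta\}\times U$ cover them. We can therefore fix one realisation $\psi$
with the following property: for every choice, \emph{every} visible pair has a product
neighbourhood on which \eqref{eq:local} holds for small $h$, subject to \eqref{eq:params}.

Given $\cK$ and $\chi$, take $\Lambda$ larger than $\|n\|_{C^r}$ and $|z|$ on $\cK$, and
take $R$ with $B_{R_0}\cup\supp\chi\subset B_{R-1}$. The cut-off solution operator is
continuous in $(k,m)$, so only small $h$ matters. The media $n+z\psi$ with $(n,z)\in\cK$
form a compact subset of $\cM$. It is thus enough to treat those $m=n+z\psi$ that lie near
one of them, $m_*$.

If $x\in G(m_*)$, then $(m_*,x)$ is visible from some $\omega$ disjoint from $B_R$. So $x$
has a neighbourhood $U_x$ with
\begin{equation}\label{eq:step1}
\|v\|_{U_x}\leq A\|P_mv\|+h^M\|v\|\quad\text{for all }v\in X_R.
\end{equation}

(b) By \eqref{eq:GC} and Lemma \ref{lem:rays}(i), a finite union of the sets $U_x$ meets
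every trapped ray of $m_*$. Lemma \ref{lem:control} and \eqref{eq:step1} give
$\|v\|\leq CA\|P_mv\|$. By Lemma \ref{lem:convert} the solution operator is bounded by
$ChA^2=Cz^{-2}h^{-2s-2\epsilon}$, and $\epsilon$ is arbitrarily small.

(a) Let $x\in B_{R_0}$. The exponential map of $m_*dx^2$ at $x$ is a local homeomorphism,
and $G(m_*)$ is open and dense. So there is an arbitrarily short vector $e\neq0$ such that
both $x_\pm:=\exp_x(\pm e)$ lie in $G(m_*)$. Then $(m_*,x)$ is visible from some
$\omega\subset U_{x_+}\cup U_{x_-}$. Since $A\leq h^{1-M}$, \eqref{eq:local} and
\eqref{eq:step1} show that $x$ has a neighbourhood $U$ with
\[
\|v\|_U\leq ChA^2\|P_mv\|+Ch^2\|v\| .
\]
Finitely many such $U$ cover the trapped rays. Lemma \ref{lem:control} then gives
$\|v\|\leq ChA^2\|P_mv\|$. Lemma \ref{lem:convert} bounds the solution operator by
$Ch^3A^4$, which equals $Cz^{-4}h^{-4s}$ when $\epsilon=1/4$.
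\end{proof}

\section{A bound on the number of quasimodes}\label{sec:count}

In this section and the next, the data of Proposition \ref{prop:local} are fixed and $h$ is
small. Constants may depend on these data, but not on $h$, $n$, $z$ or the $g_{j,i}$. We
take $s_0\geq32d(d+1)$ large enough for Theorem \ref{thm:weyl}. The main task is to prove
the estimate for one deterministic triple $(n,z,h)$, with very high probability.

\begin{lemma}[The local estimate for fixed parameters]\label{lem:fixed}
If $r$ is large enough in terms of $d,s,N$, then there are $\eta$ and $U$ such that, for
each $(n,z,h)$ satisfying \eqref{eq:params}, the following holds with probability at least
$1-\exp(-h^{-1/9})$. If $\|n+z\psi-m_*\|_{C^2}<2\eta$, then \eqref{eq:local} holds with its
right-hand side halved.
\end{lemma}

Let $\gamma:=1/(8d)$ and $\sigma:=\epsilon/(4s)$. Choose levels $j_1<j_2<j_3$ such that, up
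to a factor of two,
\[
2^{-j_1}=h^{1-\gamma},\qquad 2^{-j_2}=h^{1-\gamma/2},\qquad 2^{-j_3}=h^{1+2\sigma}.
\]
Set $a_j:=|z|j^{-2}2^{-js}$, $\tau:=h^{2d+1}a_{j_1}$ and $\lambda:=a_{j_3}$. Since
$\gamma s/2\geq2d+2$,
\begin{equation}\label{eq:sizes}
\lambda\leq\sum_{j>j_2}a_j\leq Ch\tau,\qquad
\lambda\geq|z|h^{s+(2s+1)\sigma}\geq h^{M-1}.
\end{equation}

Call a medium \emph{close} if it is within $4\eta$ of $m_*$ in $C^2$. The levels
$j\geq j_1$ contribute $o(1)$ to the $C^2$ norm. In proving Lemma \ref{lem:fixed} we may
therefore condition on the levels $j<j_1$, and assume that $m:=n+z\psi$ is close for all
values of the remaining variables. We take $\eta$ so small that Lemma \ref{lem:control}
applies to all close media, with $U$ there a ball $B_{R_1}$, $R_1<R_0$, that contains the
trapped rays of $m_*$.

Let $\cN_\tau(m)$ be the largest dimension of a subspace of $X_R$ on which
$\|P_mv\|\leq\tau\|v\|$.

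\begin{lemma}[Few quasimodes]\label{lem:count}
For any fixed values of the variables of levels $j>j_1$,
\[
\PP\big(\cN_\tau(m)>Ch^{-1/4}\big)\leq\exp(-h^{-1/8}).
\]
\end{lemma}

\begin{proof}
Write $g_i:=g_{j_1,i}$, $\phi_i:=\phi(2^{j_1}\cdot-\,i)$ and $a:=a_{j_1}$. At most
$Ch^{-d}$ indices $i$ contribute to $\psi$.

\emph{Step 1: changing one variable.} Let $m'$ be obtained from $m$ by changing $g_i$. We
claim that
\begin{equation}\label{eq:rank}
\cN_{\tau'}(m)\leq\cN_{\tau'+h\tau}(m')+D_0\quad\text{for }\tau'\leq2\tau,
\qquad D_0:=Ch^{-1/8}.
\end{equation}
Let $\zeta:=(e^{-\dist(x,\supp\phi_i)/h}-\tau)_+$. Then $\zeta\geq1/2$ on $\supp\phi_i$ and
$h|\nabla\zeta|\leq\zeta+\tau$. Since $\log(1/\tau)\leq C\log(1/h)$, the support of $\zeta$
is covered by $Ch^{-\gamma d}=D_0$ cubes of a grid of side $ch$.

Suppose that $\|P_mv\|\leq2\tau\|v\|$ and that $\zeta v$ has mean zero on each of these
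cubes. If $c$ is small, Poincar\'e's inequality gives
$\|h\nabla(\zeta v)\|^2\geq(\sup m+3)\|\zeta v\|^2$. Integration by parts gives
\[
\|h\nabla(\zeta v)\|^2-\int m|\zeta v|^2
=\Re\langle P_mv,\zeta^2v\rangle+\big\|h|\nabla\zeta|v\big\|^2 .
\]
Hence $\|\zeta v\|^2\leq2\tau\|v\|\|\zeta v\|+2\tau^2\|v\|^2$, and so
$\|\zeta v\|\leq3\tau\|v\|$. It follows that $\|(m-m')v\|\leq6a\tau\|v\|\leq h\tau\|v\|$.
We imposed at most $D_0$ linear conditions on $v$, so \eqref{eq:rank} holds.

\emph{Step 2: spectral averaging.} Let $\Pi$ be the spectral projection onto
$[-\tau h^{-1/2},\tau h^{-1/2}]$ of $P_m$ on $B_R$ with Dirichlet conditions. If $v\in X_R$
is a unit vector with $\|P_mv\|\leq2\tau$, then $\|v-\Pi v\|\leq2h^{1/2}$. Lemma
\ref{lem:control} gives $\|\vartheta^{1/2}v\|\geq c$, so
$\|\vartheta^{1/2}\Pi v\|\geq c/2$. Summing over an orthonormal family of such $v$ yields
\begin{equation}\label{eq:trace}
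\cN_{2\tau}(m)\leq C\tr(\vartheta\Pi)=C\sum_i\tr(\vartheta\phi_i\Pi).
\end{equation}
As functions of $g_i$, the Dirichlet eigenvalues are analytic and monotone. Their
derivatives have modulus $a\langle\vartheta\phi_ie,e\rangle$, where $e$ is the normalised
eigenfunction. By Weyl's bound, at most $Ch^{-d}$ of them ever enter the interval defining
$\Pi$. Therefore
\begin{equation}\label{eq:wegner}
\int_0^1\tr(\vartheta\phi_i\Pi)\,dg_i\leq Ca^{-1}h^{-d}\,\tau h^{-1/2}=Ch^{d+1/2}.
\end{equation}

\emph{Step 3: resampling.} For integers $0\leq q\leq1/h$, let $E_q$ be the event
$\{\cN_{2\tau-qh\tau}(m)>qD_0\}$. Let $E_q^i$ be the same event with $g_i$ replaced by an
independent copy. For $q\geq1$, \eqref{eq:rank} gives $E_q\subset E^i_{q-1}$, and
$E^i_{q-1}$ does not depend on $g_i$. Moreover $\cN_{2\tau}(m)\geq1$ on $E_q$. So
\eqref{eq:trace} and \eqref{eq:wegner} give
\[
\PP(E_q)\leq C\sum_i\mathbb E\big[1_{E^i_{q-1}}\tr(\vartheta\phi_i\Pi)\big]
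\leq Ch^{1/2}\,\PP(E_{q-1}).
\]
Iterate this up to $q=\lceil h^{-1/8}\rceil$.
\end{proof}

\section{Scattering of quasimodes (proof of Proposition \ref{prop:local})}
\label{sec:scatter}

Let $m_0:=n+z\psi_{\leq j_2}$, $P_0:=P_{m_0}$ and $\sU(t):=e^{-itP_0/h}$. In this section
$\Phi_t$ is the flow of $m_0$. For $\rho=(x_0,\xi_0)$, let
\[
\varphi_\rho(x):=(\pi h)^{-d/4}\exp\big(i\xi_0\cdot(x-x_0)/h-|x-x_0|^2/(2h)\big),
\]
so that $(2\pi h)^{-d}\int\langle\,\cdot\,,\varphi_\rho\rangle\varphi_\rho\,d\rho$ is the
identity. Although $m_0$ has structure on scales much finer than $h^{1/2}$, wave packets
still follow its flow.

\begin{lemma}[Propagation of wave packets]\label{lem:packets}
Let $\mu:=h^{\gamma/2}$, $p\leq r-2$ and $(x(t),\xi(t)):=\Phi_t\rho$. For $t$ and $\rho$ in
bounded sets, and all $\rho'$,
\[
\big\||x-x(t)|^p\,\sU(t)\varphi_\rho\big\|\leq C\mu^p,\qquad
|\langle\sU(t)\varphi_\rho,\varphi_{\rho'}\rangle|\leq C\mu^p|\rho'-\Phi_t\rho|^{-p}.
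\]
\end{lemma}

\begin{proof}
Let $Y:=(x-x(t))/\mu$, $Z:=(hD-\xi(t))/\mu$ and $\mathcal L:=\partial_t+iP_0/h$. Then
\[
[\mathcal L,Y]=2Z,\qquad[\mathcal L,Z]=HY,\qquad
H(t,x):=\int_0^1m_0''\big(x(t)+\theta(x-x(t))\big)\,d\theta .
\]
For $|\alpha|\leq r-2$ we have $|\partial_x^\alpha H|\leq C2^{j_2|\alpha|}\leq
C(\mu/h)^{|\alpha|}$. So the iterated commutators of $H$ with components of $Z$ are bounded
functions.

Let $\mathsf w$ be a product of at most $p$ components of $Y$ and $Z$. By the above,
$[\mathcal L,\mathsf w]$ is a sum of bounded functions times such products. Since
$\mathcal L\sU(t)\varphi_\rho=0$ and $\mu\geq h^{1/2}$, Gronwall's inequality gives
$\sum_{\mathsf w}\|\mathsf w\,\sU(t)\varphi_\rho\|\leq C$. This contains the first bound.

For the second, write a component of $(\rho'-\Phi_t\rho)/\mu$ as the difference between the
corresponding component of $(Y,Z)$ and the same operator centred at $\rho'$. Expand the
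$p$th power, and let the operator centred at $\rho'$ act on $\varphi_{\rho'}$.
\end{proof}

We fix $p$ with $\mu^p\leq h^{2M+2+5d}$ and require $r\geq p+2$.

Let $b\in C^\infty_{\rm comp}(\RR^d;[0,1])$ equal one on a large ball, and put
\[
u^\flat:=b(hD)u,\qquad [u]:=\|u\|+h^{-1}\|P_0u\| .
\]
Theorem \ref{thm:sogge} bounds $u-u^\flat$ and $u^\flat$ in terms of $[u]$. Fix also a real
$\zeta_0\in C^\infty_{\rm comp}(B_R)$ equal to one near $\overline{B_{R_0}}$.

We now construct a large family of approximate solutions that pass from $\omega$ to
$\omega$ through a neighbourhood of $x_*$.

\begin{lemma}[Test solutions]\label{lem:W}
If $\eta$ is small enough, there are a ball $U'\Subset B_{R_0}$ centred at $x_*$, which is
independent of $h$ and $m_0$, and an operator $W$ on $L^2(\RR^d)$, determined by $h$ and
$m_0$, with the following properties.

(i) $\|W\|\leq C$, $\|P_0W\|\leq Ch$ and
$\|1_{\RR^d\setminus\omega}P_0W\|\leq Ch^{2M+2}$.

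(ii) Let $W^\flat:=b(hD)\zeta_0W$, and define $e(x)\in L^2$ by
$(W^\flat f)(x)=\langle f,e(x)\rangle$. Then
\[
\|\zeta_0W-W^\flat\|\leq Ch,\qquad \|W^\flat\|_{L^2\to L^4}\leq Ch^{3/8-d/4},\qquad
\|e(x)\|+h\|\nabla e(x)\|\leq Ch^{(1-d)/2}.
\]

(iii) There are $c,L>0$ such that the set $E:=\{x:\|e(x)\|\geq ch^{(1-d)/2}\}$ satisfies
$|E\cap B(x,Lh)|\geq ch^d$ for all $x\in U'$.
\end{lemma}

\begin{proof}
Let $\rho(t)$ and $T_\pm$ be as in the definition of visibility. Choose $t_1>0$ such that
$x(t)\in\omega$ for $|t-T_\pm|\leq t_1$, and such that $\rho(t)\neq\rho(0)$ for non-zero
$t$ in $I_*:=[T_--2t_1,T_++2t_1]$. Take $\kappa\in C^\infty_{\rm comp}(T_--t_1,T_++t_1)$
equal to one on $[T_-,T_+]$.

Let $\Omega$ be a small ball about $\rho(0)$, and let $\eta$ be small. Then, for
$t\in\supp\kappa'$ and every close medium, $\Phi_t\Omega$ lies over a fixed compact subset
of $\omega$. Define
\[
W:=\int\kappa(t)\sU(t)\,dt\;\Theta,\qquad
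\Theta:=(2\pi h)^{-d}\int_\Omega\langle\,\cdot\,,\varphi_\rho\rangle\varphi_\rho\,d\rho .
\]
We have $0\leq\Theta\leq1$ and $P_0W=-ih\int\kappa'(t)\sU(t)\,dt\,\Theta$. So (i) follows
from Lemma \ref{lem:packets}. By (i), $[\zeta_0Wf]\leq C\|f\|$. Theorem \ref{thm:sogge} and
Bernstein's inequality then give (ii).

For (iii), choose $0<t_0<\min(t_1,|T_\pm|)$ small enough for Theorem \ref{thm:weyl}, and
then a smaller ball $\Omega'$ about $\rho(0)$. After decreasing $\eta$, we can arrange that,
uniformly over close media,
\begin{equation}\label{eq:noreturn}
\Phi_t\Omega'\Subset\Omega\ \text{ for }|t|\leq t_0,\qquad
\dist(\Phi_t\Omega',\Omega')\geq c\ \text{ for }t\in I_*,\ |t|\geq t_0 .
\end{equation}
Choose a real $\beta\in C^\infty_{\rm comp}(\RR^d)$ equal to one near $\xi(0)$, and a ball
$U'$, such that $U'\times\supp\beta\Subset\Omega'$. Shrinking $U'$ and $\eta$, we have
$\int\beta^2\,\delta(|\xi|^2-m_0(x))\,d\xi\geq c$ for $x\in U'$.

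For $x\in U'$ let $\mathsf a_x:=\beta(hD)\delta_x$. Modulo $O(h^\infty)$, this is a
superposition of the $\varphi_\rho$ with $\rho\in\Omega'$. Take
$\kappa_1\in C^\infty_{\rm comp}(-t_0,t_0)$ with integral one, and let
$f_x:=\int\kappa_1(t)\sU(t)\mathsf a_x\,dt$. Theorem \ref{thm:weyl} gives
$\|f_x\|^2\leq Ch^{1-d}$.

By Lemma \ref{lem:packets} and the first part of \eqref{eq:noreturn},
$\Theta f_x=f_x+O(h^{d+1})$. Hence
\[
\langle W^\flat f_x,\mathsf a_x\rangle
=\int(\kappa*\kappa_1)(t)\,\langle\sU(t)\mathsf a_x,\mathsf a_x\rangle\,dt+O(h).
\]
By the second part of \eqref{eq:noreturn}, the times $|t|\geq t_0$ contribute $O(h)$. Since
$(\kappa*\kappa_1)(0)=1$, Theorem \ref{thm:weyl} shows that the integral has modulus at
least $ch^{1-d}$. Dividing by $\|f_x\|$ and using the decay of $\mathsf a_x$, we find
\[
ch^{(1-d)/2}\leq\int\|e(x')\|\,h^{-d}\big(1+|x-x'|/h\big)^{-d-1}dx' .
\]
Together with the upper bound on $\|e\|$ in (ii), this gives (iii).
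\end{proof}

Fix an integer $J\geq(M+1)/\sigma$ and concentric balls
$U=U_0\Subset U_1\Subset\dots\Subset U_J=U'$. For each $q<J$ we make the following
definitions. Let $\zeta,\widetilde\zeta\in C^\infty_{\rm comp}(U_{q+1};[0,1])$, with
$\zeta=1$ on $U_q$ and $\widetilde\zeta=1$ near $\supp\zeta$. Now write
$\delta:=2^{-j_3}$, $\phi_i:=\phi(\cdot/\delta-i)$ and $g_i:=g_{j_3,i}$. Let $I$ be the set
of $i$ for which $\supp\phi_i$ meets $\supp\zeta$, let $g:=(g_i)_{i\in I}$, and put
\[
F_g:=\sum_{i\in I}g_i\phi_i,\qquad V:=\operatorname{sgn}(z)\,\lambda\vartheta F_g,\qquad
P_1:=P_{m-V},\qquad D:=m-m_0 .
\]
The operators $P_1$, $W$ and $D-V$ do not depend on $g$. By \eqref{eq:sizes},
$\|D\|_{L^\infty}\leq Ch\tau$.

\begin{lemma}[Golden-rule lower bound]\label{lem:golden}
Fix all the random variables except $g$, and let $w\in X_R$ satisfy
\begin{equation}\label{eq:doubling}
\|w\|_{U_{q+1}}+h^{-1}\|P_1w\|\leq3h^{-\sigma}\|w\|_{U_q}.
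\end{equation}
Then, with probability at least $1-\exp(-h^{-1/3})$,
\begin{equation}\label{eq:golden}
\|W^*Dw\|\geq c\lambda h^{1/2+d\sigma}\|w\|_{U_q}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|w\|_{U_q}=1$. Let $u:=\vartheta\widetilde\zeta w$. Interior
regularity, \eqref{eq:doubling} and $\|P_1-P_0\|\leq h$ give
$[u]+[\zeta w]\leq Ch^{-\sigma}$. Define $K:\RR^I\to L^2$ by
\[
Kg:=(W^\flat)^*(F_gu^\flat)=\sum_{i\in I}g_i\int\phi_i(x)u^\flat(x)e(x)\,dx .
\]
For $g\in[0,1]^I$ we have $0\leq F_g\leq1$ and $\vartheta F_gw=\zeta_0F_gu$. So Lemma
\ref{lem:W}(ii) and Theorem \ref{thm:sogge} give
\begin{equation}\label{eq:linear}
W^*Dw=\operatorname{sgn}(z)\,\lambda Kg+W^*(D-V)w+O(\lambda h^{1-\sigma}).
\end{equation}

\emph{The operator norm of $K$.} For every $g\in\RR^I$, Jensen's inequality gives
$\|F_g\|\leq\delta^{d/2}|g|$. By H\"older's inequality,
\begin{equation}\label{eq:op}
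\|K\|^2\leq\delta^d\|u^\flat\|_{L^4}^2\|W^\flat\|_{L^2\to L^4}^2
\leq C\delta^dh^{3/2-d-2\sigma}.
\end{equation}

\emph{The Hilbert--Schmidt norm of $K$.} By Lemma \ref{lem:W}(iii), the set
$E\cup(\RR^d\setminus\supp\zeta)$ satisfies the hypothesis of Theorem \ref{thm:LS}. We
apply that theorem to $(\zeta w)^\flat$, and use that $\vartheta\geq c$ on $U'$, to obtain
\[
1\leq\|\zeta w\|\leq C\|\zeta w\|_E+Ch^{1-\sigma}
\leq C\|u^\flat\|_{E\cap\supp\zeta}+Ch^{1-\sigma}.
\]
The $L^2$-valued function $\mathsf F:=u^\flat e$ therefore satisfies
\[
\int_{\supp\zeta}\|\mathsf F\|^2dx\geq ch^{1-d},\qquad
\int\|\nabla\mathsf F\|^2dx\leq Ch^{-1-d-2\sigma},
\]
where the second bound comes from Lemma \ref{lem:W}(ii). Since $\int\phi_i=\delta^d$,
Poincar\'e's inequality on the cube $Q_i:=\delta(i+(-1,1)^d)$ gives
\[
\int\phi_i\|\mathsf F\|^2dx\leq\delta^{-d}\Big\|\int\phi_i\mathsf F\,dx\Big\|^2
+C\delta^2\int_{Q_i}\|\nabla\mathsf F\|^2dx .
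\]
Sum over $i\in I$. The gradient terms add up to $O(h^{1-d+2\sigma})$, so
\begin{equation}\label{eq:HS}
\|K\|_{\rm HS}^2\geq c\,\delta^dh^{1-d}\geq ch^{1+2d\sigma}.
\end{equation}

By \eqref{eq:op} and \eqref{eq:HS}, $\|K\|_{\rm HS}^2/\|K\|^2\geq ch^{-1/2+2\sigma}$, which
is much larger than $h^{-1/3}$. Apply Theorem \ref{thm:smallball} to the first two terms on
the right of \eqref{eq:linear}. The error term there is negligible because
$(d+1)\sigma<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
\emph{Step 1: the good event.} Fix $q<J$. The closed form $\|P_1v\|^2$ on $X_R$ defines a
self-adjoint operator with compact resolvent in $L^2(B_R)$. Let $\cU$ be its spectral
subspace for $[0,\tau^2]$. Then $\cU$ does not depend on $g$, and
$\dim\cU=\cN_\tau(m-V)$. By Lemma \ref{lem:count} with $g=0$, we have
$\dim\cU\leq Ch^{-1/4}$ except with probability $\exp(-h^{-1/8})$.

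Let $\mathcal C$ be the set of $w\in\cU$ that satisfy $\|w\|\leq1$,
$\|w\|_{U_q}\geq h^{M+1}$ and \eqref{eq:doubling}. If $\dim\cU\leq Ch^{-1/4}$, then
$\mathcal C$ has an $h^{2M+2}$-dense subset with at most $\exp(Ch^{-1/4}\log(1/h))$
elements. We apply Lemma \ref{lem:golden} to each of them. On $\mathcal C$ the right-hand
side of \eqref{eq:golden} is at least $h^{2M+1}$, by \eqref{eq:sizes}, and
$\|W^*D\|\leq C$. So \eqref{eq:golden} extends to all of $\mathcal C$, with a smaller $c$.

Thus, with probability at least $1-\exp(-h^{-1/9})$, \eqref{eq:golden} holds for all $q<J$
and all $w\in\mathcal C$. We assume this from now on.

\emph{Step 2: the estimate.} Let $v\in X_R$ with $\|v\|=1$. We may suppose that
$\|v\|_U\geq h^M/2$. By the choice of $J$, there is then $q<J$ with
\[
\|v\|_{U_{q+1}}\leq h^{-\sigma}\nu,\qquad\nu:=\|v\|_{U_q}\geq\|v\|_U .
\]
By \eqref{eq:sizes} and $(2s+d+2)\sigma<\epsilon$, it suffices to show that the inequality
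\begin{equation}\label{eq:contra}
\|P_mv\|+h\|v\|_\omega\leq\lambda h^{1/2+(d+1)\sigma}\nu
\end{equation}
is impossible.

Suppose that it holds. Then $\|P_1v\|\leq\|P_mv\|+\|Vv\|\leq2\lambda h^{-\sigma}\nu$. Let
$w$ be the orthogonal projection of $v$ onto $\cU$. By the spectral theorem and
\eqref{eq:sizes},
\begin{equation}\label{eq:proj}
\|P_1w\|\leq2\lambda h^{-\sigma}\nu,\qquad
\|v-w\|\leq2\tau^{-1}\lambda h^{-\sigma}\nu\leq Ch^{1-\sigma}\nu .
\end{equation}
Hence $\|w\|_{U_q}=(1+o(1))\nu$ and $w\in\mathcal C$.

On the other hand, $Dv=P_0v-P_mv$. So Lemma \ref{lem:W}(i) gives
\[
\|W^*Dv\|\leq C\big(h\|v\|_\omega+h^{2M+2}+\|P_mv\|\big)
\leq C\lambda h^{1/2+(d+1)\sigma}\nu .
\]
By \eqref{eq:proj} and $\|D\|_{L^\infty}\leq Ch\tau$, we also have
$\|W^*D(v-w)\|\leq C\lambda h^{1-\sigma}\nu$. Since $(d+2)\sigma<1/2$, these two bounds give
$\|W^*Dw\|\leq C\lambda h^{1/2+(d+1)\sigma}\nu$. For small $h$ this contradicts
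\eqref{eq:golden}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We require in addition that $r\geq10d(2M+2)$. For $\ell\in\mathbb N$, consider the triples
$(n,z,h)$ that satisfy \eqref{eq:params} and $2^{-\ell-1}\leq h\leq2^{-\ell}$. By Theorem
\ref{thm:entropy}, they have a deterministic $2^{-\ell(2M+2)}$-dense subset in
$L^\infty\times\RR\times\RR$ with at most $\exp(C2^{\ell/10})$ elements. The series
$\sum_\ell\exp(C2^{\ell/10}-2^{\ell/9})$ converges. So, almost surely, the conclusion of
Lemma \ref{lem:fixed} holds at every point of these subsets once $\ell$ is large.

Let $(n,z,h)$ be any triple with $\|n+z\psi-m_*\|_{C^2}<\eta$. Let $(n',z',h')$ be a nearest
point of the dense subset, and let $P$ and $P'$ be the corresponding operators.
Interpolation between $L^\infty$ and $C^r$ gives $\|n'+z'\psi-m_*\|_{C^2}<2\eta$. Since
$\|h^2\Delta v\|\leq\|Pv\|+C\|v\|$, we have
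\[
\|P'v\|\leq(1+o(1))\|Pv\|+Ch^{2M+1}\|v\| .
\]
Finally, $z'/z$ and $h'/h$ tend to one and $A\leq h^{-M}$. The halved estimate at
$(n',z',h')$ therefore implies \eqref{eq:local} at $(n,z,h)$.
\end{proof}

\section{Lower bound on the solution operator (proof of Theorem \ref{thm:lower})}
\label{sec:lower}

The notation of Sections \ref{sec:count} and \ref{sec:scatter} is no longer in force. After
a dilation we may assume that $R_0=e^5$. Write $x=e^y(\cos\theta,\sin\theta)$, and choose
three smooth functions of $y$.
\begin{itemize}
\item $V$ is non-increasing for $y\leq0$ and non-decreasing for $y\geq0$. It equals $2$ for
$y\leq-1$, $y^2$ for $|y|\leq1/2$, and $1$ for $y\geq1$. On $y\geq0$, $1-V$ is the eighth
power of a smooth function.
\item $\alpha_-$ is non-decreasing. It equals $e^{2y}$ for $y\leq-3$ and $1$ for $y\geq-2$.
\item $\alpha_+$ is non-decreasing and is the eighth power of a smooth function. It equals
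$0$ for $y\leq4$ and $1$ for $y\geq5$.
\end{itemize}
For $t\in[1/17,1/9]$, define a smooth radial medium $n_t$ by
\[
e^{2y}n_t=q_t:=(1-tV)\alpha_-+(e^{2y}-1+t)\alpha_+ .
\]

Given a large $\mu$ and an integer $l\in[3\mu,4\mu]$, put
\[
k^2:=l^2+\mu,\qquad t:=\mu^2/k^2,\qquad\kappa:=(k^2-\mu^2)^{1/2},\qquad P:=P_{n_t}.
\]
On functions $u(y)e^{ip\theta}$, the operator $k^2e^{2y}P$ acts as $-\partial_y^2-Q_p$,
where $Q_p:=k^2q_t-p^2$. On $[-2,4]$,
\begin{equation}\label{eq:L}
-\partial_y^2-Q_p=L-(\mu+l^2-p^2),\qquad L:=-\partial_y^2+\mu^2V .
\end{equation}
On $[1,4]$ we have $Q_p=\kappa^2-p^2$. This flat stretch will separate the confined modes
$|p|>\kappa$ from the open modes $|p|<\kappa$.

Let $f_0$ be $e^{-\mu y^2/2}$ times a fixed cut-off that is supported in $(-1/4,1/4)$ and
equals one near $0$. Normalise it so that $u_\pm:=f_0e^{\pm il\theta}$ are unit vectors.
Then $Pu_\pm=O(k^{-\infty})$. Let $\Pi$ be the orthogonal projection onto the span of
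$u_\pm$. Fix a real $\zeta\in C^\infty_{\rm comp}(-1/2,1/2)$ equal to one on $[-1/4,1/4]$.

\smallskip
\emph{Step 1: the choice of $\mu$.} Let $E_0<E_1<\dots$ be the Dirichlet eigenvalues of $L$
on $(-2,4)$, with normalised eigenfunctions $e_j$. Comparison with the harmonic oscillator
gives $E_0=\mu$ and $E_1=3\mu$ modulo $O(\mu^{-\infty})$. Also
$dE_j/d\mu=2\mu\langle Ve_j,e_j\rangle\leq4\mu$.

We claim that $dE_j/d\mu\geq2$ for $j\geq1$. If $E_j\leq\mu^2/100$, then $e_j$ is
exponentially small for $|y|\geq1/4$, and the virial identity gives
$dE_j/d\mu=E_j/\mu+o(1)$. If $E_j\geq\mu^2/100$, then $e_j^2+(e_j')^2/E_j$ varies by a
bounded factor on $|y|\leq1/20$. So $|e_j|\leq C$ there, and
$\langle Ve_j,e_j\rangle\geq c$. This proves the claim.

Only $O(\mu)$ indices have $E_j\leq2\mu^2$. It follows that, in each unit interval, all
$\mu$ outside a set of measure $O(\mu^{-1})$ satisfy
\begin{equation}\label{eq:nonres}
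\dist(E_j-\mu,\ZZ)\geq\mu^{-3}\quad\text{whenever }j\geq1\text{ and }E_j\leq2\mu^2 .
\end{equation}
We let $\mu\to\infty$ through such values.

\smallskip
\emph{Step 2: the choice of $l$.} Call $l$ admissible if $\dist(\kappa,\ZZ)\geq1/100$. In
that case $|\kappa^2-p^2|\geq c\mu$ for all $p\in\ZZ$. Increasing $l$ by one increases
$\kappa$ by an amount in $(1.03,1.07)$. So at least $\mu/3$ values of $l$ are admissible.

For $|p|<\kappa$, let $w_{l,p}$ be the real solution of $w''+Q_pw=0$ that is bounded as
$y\to-\infty$, with $w(0)^2+\mu^{-2}w'(0)^2=1$. Write
$e^{2y}\psi=\sum_j\Psi_j(y)e^{ij\theta}$ and, with inner products in $L^2(dy)$, set
\[
\Gamma_l:=\sum_\pm\sum_{|p|<\kappa}|\langle\Psi_{p\mp l}f_0,w_{l,p}\rangle|^2 .
\]

On $|y|\leq1/2$ the function $Q_p$ is comparable to $\mu^2$. Hence
$\|\zeta w_{l,p}\|\leq C$ and $\|(L-\mathcal E)\zeta w_{l,p}\|\leq C\mu$, where
$\mathcal E:=\mu+l^2-p^2$. So, for $F$ supported in $[-1/4,1/4]$,
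\begin{equation}\label{eq:bessel}
|\langle F,w_{l,p}\rangle|^2
\leq C\big\langle(1+\mu^{-2}(L-\mathcal E)^2)^{-1}F,F\big\rangle .
\end{equation}
Fix the sign and fix $j=p\mp l$. Then $|j|\geq l-\kappa\geq c\mu$, and the energies
$\mathcal E=\mu\mp2lj-j^2$ are $c\mu$-separated as $l$ varies. By the spectral theorem, the
sum of \eqref{eq:bessel} over $l$ is at most $C\|F\|^2$. Since $f_0$ does not depend on $l$
and $\partial_\theta^s\psi$ is bounded,
\[
\sum_l\Gamma_l\leq C\sum_{|j|\geq c\mu}\|\Psi_jf_0\|^2\leq C\mu^{-2s}.
\]
We fix an admissible $l$ with $\Gamma_l\leq C\mu^{-2s-1}$. This determines the sequence of
frequencies $k$.

\smallskip
\emph{Step 3: a polynomial bound for $\widetilde P:=P+\Pi$.} Let $R:=R_0+2$. We claim that
$\|u\|\leq k^C\|\widetilde Pu\|$ on $X_R$. It is enough to consider $u(y)e^{ip\theta}$,
uniformly in $p$. Let $F:=k^2e^{2y}\widetilde Pu$. The set $\{Q_p\geq0\}$ consists of an
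interval $I_p$ that is unbounded on the right and, only when $|p|>\kappa$, possibly a second
interval inside $(-1,1)$.

On $I_p$ we have $-u''-Q_pu=F$. The energy $H:=|u'|^2+(1+Q_p)|u|^2$ satisfies
\[
|H'|\leq\big(1+|Q_p'|/(1+Q_p)\big)H+2|F|H^{1/2},
\]
and it vanishes for $y\geq\log R$. Since $Q_p$ has three intervals of monotonicity,
Gronwall's inequality gives $H^{1/2}\leq k^Ce^{|y|/2}\|\widetilde Pu\|$. The area element is
$e^{2y}dy\,d\theta$, so the norm of $u$ over $I_p$ is at most $k^C\|\widetilde Pu\|$.

Now let $|p|>\kappa$. With Dirichlet conditions on $(-2,4)$, the operator
$k^2e^{2y}\widetilde P$ has an inverse of norm $O(\mu^3)$. For $p\neq\pm l$ this follows
from \eqref{eq:L} and \eqref{eq:nonres}. For $p=\pm l$ the operator is
$L-\mu+2\pi k^2\langle\,\cdot\,,e^{2y}f_0\rangle e^{2y}f_0$. This is bounded below by a
positive constant, because $E_1-\mu\geq\mu$ and $|\langle e_0,e^{2y}f_0\rangle|\geq c$.

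On $[-2,-1]\cup[1,4]$ we have $Q_p\leq-c\mu$. So Agmon's estimate bounds the $H^1$ norm of
$u$ on $[-7/4,-3/2]\cup[2,3]$ by $k^C(\|\widetilde Pu\|+e^{-c\sqrt\mu}\|u\|)$. We cut $u$
off in these two intervals and apply the inverse. This gives a bound of the same form for
$u$ on $(-1,1)$.

In all cases we have now controlled $u$ on $\{Q_p\geq0\}$. The claim follows from
\[
c\,k^{-2}\|u\|^2\leq k^{-2}\|\partial_{|x|}u\|^2
\leq\langle\widetilde Pu,u\rangle+C\|u\|^2_{\{Q_p\geq0\}} .
\]
By Lemma \ref{lem:convert} and the Fredholm alternative, $\widetilde P$ has an outgoing
inverse $\widetilde\cR$, whose norm on $L^2(B_{R-1})$ is at most $k^C$. Since
$\widetilde Pu_\pm=u_\pm+O(k^{-\infty})$, on that space
\begin{equation}\label{eq:RPi}
\widetilde\cR\Pi=\Pi+O(k^{-\infty}),\qquad\Pi\widetilde\cR=\Pi+O(k^{-\infty}).
\end{equation}

\smallskip
\emph{Step 4: the radiated power.} The quadratic form
$\mathcal F(g):=\Im\langle\widetilde\cR g,g\rangle$ satisfies
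$0\leq\mathcal F(g)\leq k^C\|g\|^2$. Let $z:=k^{-N}$, let $|a|\leq1$ be real, and let
$g_\pm:=(1+a+z\psi)u_\pm$. We claim that
\begin{equation}\label{eq:power}
\mathcal F(g_\pm)\leq Cz^2k^{-2s}.
\end{equation}
Write $\widetilde\cR g_\pm=\sum_pv_p(y)e^{ip\theta}$. Green's formula gives
$\mathcal F(g_\pm)=2\pi k^{-2}\sum_pJ(v_p)$, where $J(v):=\Im(v'\overline v)$ may be
evaluated at any $y\geq1/4$. By Agmon's estimate on $[2,3]$, the modes $|p|>\kappa$
contribute $O(k^{-\infty})$.

Let $|p|<\kappa$. On $[0,\infty)$ we have $Q_p=k^2\widetilde q+\kappa^2-p^2$, where
$\widetilde q:=q_t-1+t\geq0$ and $\kappa^2-p^2\geq c\mu$. The eighth-power conditions give
$|\widetilde q\,'|\leq C\widetilde q^{\,7/8}$ and
$|\widetilde q\,''|\leq C\widetilde q^{\,3/4}$ on $[0,5]$. For $y\geq5$, $Q_p$ is comparable
to $k^2e^{2y}$. Hence
\[
\int_0^\infty\big|Q_p^{-1/4}(Q_p^{-1/4})''\big|\,dy\leq Ck^{-1/4}.
\]
By Theorem \ref{thm:LG}, the outgoing solution $w^+$ with $J(w^+)=\mu$ satisfies
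$|w^+(0)|+\mu^{-1}|(w^+)'(0)|\leq C$. Its real and imaginary parts have Wronskian $\mu$.
Expanding $w_{l,p}$ in this basis shows that the Wronskian $\mathcal W$ of $w_{l,p}$ and
$w^+$ satisfies $|\mathcal W|\geq c\mu$.

For $y\geq1/4$, variation of constants gives, up to sign,
$v_p=\mathcal W^{-1}k^2z\langle\Psi_{p\mp l}f_0,w_{l,p}\rangle w^+$. Therefore
$\mathcal F(g_\pm)\leq Ckz^2\Gamma_l+O(k^{-\infty})$, and \eqref{eq:power} follows from
Step 2.

\smallskip
\emph{Step 5: tuning the medium.} Let $N\geq N_0:=s+C$ with $C$ large, and let
$|a|\leq a_0:=(\|\psi\|_{L^\infty}+1)z$. By a Neumann series, $\widetilde P-a\zeta-z\psi$
has an outgoing inverse $\widetilde\cR_a$. By \eqref{eq:RPi}, on the range of $\Pi$,
\[
\mathsf M(a):=\Pi\widetilde\cR_a\Pi-\Pi=a\Pi+z\Pi\psi\Pi+O(k^Cz^2).
\]
The Hermitian part of $\mathsf M(a)$ is negative definite at $a=-a_0$ and positive definite
at $a=a_0$. So for some $a$ it annihilates a unit vector $u_0$.

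We have $\widetilde\cR_au_\pm=\widetilde\cR g$, where
$g=u_\pm+(a\zeta+z\psi)\widetilde\cR_au_\pm=g_\pm+O(k^Cz^2)$. Hence, by \eqref{eq:power},
\[
\Im\langle\mathsf M(a)u_\pm,u_\pm\rangle=\mathcal F(g)\leq Cz^2k^{-2s}.
\]
Since $\Im\mathsf M(a)\geq0$, it follows that
$\|\mathsf M(a)u_0\|\leq\tr\Im\mathsf M(a)\leq Cz^2k^{-2s}$.

The outgoing function $u:=\widetilde\cR_au_0$ satisfies
\[
\big(-k^{-2}\Delta-(n_t+a\zeta)-z\psi\big)u=-\mathsf M(a)u_0,\qquad
\|u\|_{B_{R_0}}\geq\|\Pi u\|\geq\tfrac12 .
\]
This proves Theorem \ref{thm:lower}, with
$\mathcal B:=\{n_t+a\zeta:\ 1/17\leq t\leq1/9,\ |a|\leq c\}$ and $c$ small. \qed

\appendix

\section{Recap of results from harmonic and semiclassical analysis}

In the first two results $m$ ranges over a set of media that is bounded in $C^{s_0}$ and
uniformly bounded below, and the estimates are uniform in $m$.

\begin{theorem}[$L^q$ bounds for quasimodes]\label{thm:sogge}
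Let $b\in C^\infty_{\rm comp}(\RR^d;[0,1])$ equal one for $|\xi|^2\leq\sup m+1$. For
$u\in X_R$, put $u^\flat:=b(hD)u$ and $[u]:=\|u\|+h^{-1}\|P_mu\|$. Then
\[
\|u-u^\flat\|\leq Ch[u],\qquad\|u^\flat\|_{L^4}\leq Ch^{3/8-d/4}[u],\qquad
\|u^\flat\|_{L^\infty}\leq Ch^{(1-d)/2}[u].
\]
\end{theorem}

\begin{proof}[References for the proof]
The first bound follows from $\|u-u^\flat\|\leq\|P_m(u-u^\flat)\|$ and
$\|[b(hD),m]\|\leq Ch$.

For the others, work on a torus containing $B_R$, and let $\Pi_j$ be the spectral projection
of $(-m^{-1}\Delta)^{1/2}$ onto $[j,j+1)$. Sogge's estimates \cite{So}, proved for $C^{1,1}$
coefficients by Smith \cite{Sm}, imply
$\|\Pi_j\|_{L^2\to L^4}\leq C\langle j\rangle^{d/4-3/8}$ and
$\|\Pi_j\|_{L^2\to L^\infty}\leq C\langle j\rangle^{(d-1)/2}$. Also
$\sum_j\langle j-k\rangle^2\|\Pi_ju\|^2\leq C[u]^2$. Sum over $j\leq2k$ by the
Cauchy--Schwarz inequality. The remainder is $O(h[u])$ in $L^2$, and is handled by
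Bernstein's inequality for $b(hD)$.
\end{proof}

\begin{theorem}[Short-time local Weyl law]\label{thm:weyl}
Let $s_0=s_0(d)$ be large and let $Z\subset\RR^d\setminus\{0\}$ be compact. There is
$t_0>0$ such that, for real $\beta\in C^\infty$ supported in $Z$,
$\kappa\in C^\infty_{\rm comp}(-2t_0,2t_0)$ and $\mathsf a_x:=\beta(hD)\delta_x$,
\[
\int\kappa(t)\langle e^{-itP_m/h}\mathsf a_x,\mathsf a_x\rangle\,dt
=(2\pi h)^{1-d}\Big(\kappa(0)\int\beta(\xi)^2\,\delta\big(|\xi|^2-m(x)\big)\,d\xi+O(h)\Big)
\]
uniformly for $x\in B_{R_0}$.
\end{theorem}

\begin{proof}[References for the proof]
The inner product is the kernel of $\beta(hD)e^{-itP_m/h}\beta(hD)$ on the diagonal. The
WKB construction \cite[\S10.2]{Zw} writes it as
$(2\pi h)^{-d}\int e^{-it\widetilde p/h}a\,d\xi+O(h^{2-d})$. Here
$\widetilde p=|\xi|^2-m(x)+O(t)$, and $a=\beta^2+O(h)$ at $t=0$. Take $\widetilde p$ as the
radial variable in $\xi$, and apply stationary phase in $(t,\widetilde p)$. To this accuracy
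the argument uses a number of derivatives of $m$ that depends only on $d$.
\end{proof}

\begin{theorem}[Logvinenko--Sereda; see \cite{Ko}]\label{thm:LS}
Suppose that $|E\cap B(x,Lh)|\geq ch^d$ for all $x\in\RR^d$, and that the Fourier transform
of $u\in L^2(\RR^d)$ is supported in $\{|\xi|\leq L'/h\}$. Then
$\|u\|\leq C(c,L,L',d)\|u\|_E$.
\end{theorem}

\begin{theorem}[{Liouville--Green approximation \cite[Chapter 6]{Ol}}]\label{thm:LG}
Let $Q>0$ be smooth on $[0,\infty)$, and suppose that
$\mathcal I(y):=\int_y^\infty|Q^{-1/4}(Q^{-1/4})''|$ is finite. Then $w''+Qw=0$ has a
solution $Q^{-1/4}\exp(i\int Q^{1/2})(1+\varepsilon)$ with
$|\varepsilon|,\,Q^{-1/2}|\varepsilon'|\leq e^{\mathcal I}-1$.
\end{theorem}

\section{Recap of results about small-ball probabilities and entropy}

\begin{theorem}[{Small-ball inequality \cite[Corollary 2.4]{RV}}]\label{thm:smallball}
There is an absolute constant $c>0$ with the following property. Let $I$ be finite, let $K$
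be a non-zero linear map from $\RR^I$ to a Hilbert space, and let $f$ be a vector in that
space. If $g$ is uniform on $[0,1]^I$, then
\[
\PP\big(\|Kg+f\|<c\|K\|_{\rm HS}\big)\leq2\exp\big(-c\|K\|_{\rm HS}^2/\|K\|^2\big).
\]
\end{theorem}

This follows from the cited form by centring and rescaling $g$, and projecting onto the
real span of the range of $K$. In \cite{RV} the inequality is attributed to Lata\l a,
Mankiewicz, Oleszkiewicz and Tomczak-Jaegermann.

\begin{theorem}[Metric entropy \cite{KT}]\label{thm:entropy}
For $0<\varepsilon<1$, a bounded subset of $C^r(\overline{B_{R_0}})$ contains a set of at
most $\exp(C\varepsilon^{-d/r})$ elements that is $\varepsilon$-dense in it for the
$L^\infty$ norm.
\end{theorem}

\begin{thebibliography}{CMS26}

\bibitem[Bu98]{Bu98} N.~Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation
des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel},
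Acta Math. 180 (1998).

\bibitem[CS26]{CS26} S.~N.~Chandler-Wilde and S.~Sadeghi, \emph{Integral equation methods
for scattering by general compact obstacles: wavenumber-explicit estimates},
arXiv:2601.19456.

\bibitem[CGK09]{CGK} J.-M.~Combes, F.~Germinet and A.~Klein, \emph{Generalized
eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. 135 (2009).

\bibitem[CMS26]{CMS} J.-C.~Cuenin, K.~Merz and E.~Stefanescu, \emph{Random Schr\"odinger
operators on manifolds and abstract bounds for multiplier-type operators},
arXiv:2606.19075.

\bibitem[DV12]{DV} K.~Datchev and A.~Vasy, \emph{Semiclassical resolvent estimates at
trapped sets}, Ann. Inst. Fourier 62 (2012).

\bibitem[GW18]{GW} O.~Gannot and J.~Wunsch, \emph{Semiclassical diffraction by conormal
potential singularities}, arXiv:1806.01813.

\bibitem[GPI00]{GPI} M.~L.~Gorodetsky, A.~D.~Pryamikov and V.~S.~Ilchenko, \emph{Rayleigh
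scattering in high-$Q$ microspheres}, J. Opt. Soc. Amer. B 17 (2000).

\bibitem[HK15]{HK} P.~D.~Hislop and M.~Krishna, \emph{Eigenvalue statistics for random
Schr\"odinger operators with non rank one perturbations}, Comm. Math. Phys. 340 (2015).

\bibitem[KT59]{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, \emph{$\varepsilon$-entropy and
$\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk 14 (1959).

\bibitem[Ko01]{Ko} O.~Kovrijkine, \emph{Some results related to the Logvinenko--Sereda
theorem}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[LSW21]{LSW} D.~Lafontaine, E.~A.~Spence and J.~Wunsch, \emph{For most frequencies,
strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math.
74 (2021).

\bibitem[Ol74]{Ol} F.~W.~J.~Olver, \emph{Asymptotics and special functions}, Academic
Press, 1974.

\bibitem[Ra71]{Ra71} J.~V.~Ralston, \emph{Trapped rays in spherically symmetric media and
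poles of the scattering matrix}, Comm. Pure Appl. Math. 24 (1971).

\bibitem[RV13]{RV} M.~Rudelson and R.~Vershynin, \emph{Hanson--Wright inequality and
sub-gaussian concentration}, Electron. Commun. Probab. 18 (2013).

\bibitem[Sm06]{Sm} H.~F.~Smith, \emph{Spectral cluster estimates for $C^{1,1}$
coefficients}, Amer. J. Math. 128 (2006).

\bibitem[So88]{So} C.~D.~Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for
second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

\bibitem[SW23]{SW} E.~A.~Spence and J.~Wunsch, \emph{Wavenumber-explicit parametric
holomorphy of Helmholtz solutions in the context of uncertainty quantification}, SIAM/ASA
J. Uncertain. Quantif. 11 (2023).

\bibitem[SWZ24]{SWZ} E.~A.~Spence, J.~Wunsch and Y.~Zou, \emph{Helmholtz quasi-resonances
are unstable under most single-signed perturbations of the wave speed}, arXiv:2402.00843.

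\bibitem[St00]{St00} P.~Stefanov, \emph{Resonances near the real axis imply existence of
quasimodes}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

\bibitem[We81]{We81} F.~Wegner, \emph{Bounds on the density of states in disordered
systems}, Z. Phys. B 44 (1981).

\bibitem[Zw12]{Zw} M.~Zworski, \emph{Semiclassical analysis}, American Mathematical
Society, 2012.

\end{thebibliography}

\end{document}
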